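# A short proof of Volkov's depth bound for directed reachability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Volkov proved that reachability in an $n$-vertex directed graph has monotone fan-in-2 circuits of depth $(\frac12+o(1))\log_2^2 n$, and gave a corresponding bound for every path length. We prove the full theorem by one short induction. The circuit is repeated squaring in which step $i$ tries only about $n/2^i$ random midpoints. The proof also gives polynomial size and a smaller error term. A separate short argument makes the theorem explicit, lowering Volkov's constructive constant from $7/8$ to $1/2$.

## 1. Introduction

Circuits have AND and OR gates of fan-in 2. Their inputs are the entries $x_{uv}$ of the adjacency matrix $X$ of a directed graph on $V=\{1,\dots,n\}$, where $n\ge3$. A path has distinct vertices and at least one edge, and its length is its number of edges. Logarithms are to base 2, and all implied constants are absolute.

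A circuit *solves* $\mathrm{Reach}^{\mathrm p}_{n,l}$ if it outputs

- 1 whenever there is a path from $1$ to $n$ of length at most $l$, and
- 0 whenever there is no path from $1$ to $n$ at all.

Every $l\ge n-1$ gives ordinary reachability, so we assume $1\le l\le n$. Put
$$
\Phi(n,l)=\log n\,\log l-\tfrac12\log^2 l .
$$

### Previous results

Repeated squaring, as in Savitch [5], gives depth $\log n\log l+O(\log n)$. Karchmer and Wigderson [4] showed that reachability requires monotone depth $\Omega(\log^2 n)$.

The main theorem of Volkov [7] says that $\mathrm{Reach}^{\mathrm p}_{n,l}$ can be solved in depth $\Phi(n,l)+o(\log^2 n)$. In particular, reachability has depth at most $(\frac12+o(1))\log^2 n$. His proof is non-constructive. He also gives a polynomial-time construction of depth $(\frac78+o(1))\log^2 n$. I know of no later simplification or improvement of either result.

Volkov's proof has four parts:

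1. a probabilistic existence theorem for a five-parameter class of set families;
2. a lemma showing that some member of such a family meets every block of a path;
3. a reduction of one instance to many instances on smaller vertex sets;
4. an iteration of this reduction with block length about $2^{\sqrt{\log n}}$.

His calculation gives the error term $O(\log^{3/2}n\,\log\log n)$. The reduction copies the smaller circuit once per member of the family, so for ordinary reachability his circuit has size $n^{\Theta(\sqrt{\log n})}$.

### What is new

The main contribution is the proof, in Section 2, of the following strengthening of Volkov's theorem.

**Theorem 1.** *For $1\le l\le n$, some monotone circuit with $O(n^5\log n)$ gates solves $\mathrm{Reach}^{\mathrm p}_{n,l}$ in depth at most*
$$
\Phi(n,l)+O(\log n\,\log\log n).
$$

The proof replaces the four parts above with one recurrence on a fixed vertex set, one induction and a union bound. It uses no outside result.

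The recurrence is the Boolean form of Zwick's shortest-path algorithm [8], which builds on the vertex sampling of Ullman and Yannakakis [6]. Zwick multiplies the path length by $3/2$ in each step. Read as a circuit, his algorithm gives the constant $1/(2\log\frac32)\approx0.855$. Our observation is that the factor can be raised to $2-o(1)$ at a cost of only $O(\log\log n)$ depth per step, and that this already yields Volkov's theorem. The randomness is removed by Adleman's argument [1].

Section 3 is not needed for Theorem 1. It closes the gap between Volkov's constructive and non-constructive bounds.

**Theorem 2.** *Given $1\le l\le n$, one can construct deterministically, in time polynomial in $n$, a monotone circuit that solves $\mathrm{Reach}^{\mathrm p}_{n,l}$ in depth at most $\Phi(n,l)+O(\log^{3/2}n)$.*

## 2. Proof of Theorem 1

The idea is that a path of length about $2^i$ has many vertices near its middle. Up to logarithmic factors, $n/2^i$ random guesses find one of them. Step $i$ of repeated squaring then costs depth about $\log n-i$, and these costs sum to about $\Phi(n,l)$.

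### Squaring through a set

For a $V\times V$ matrix $R$ of circuits and a set $S\subseteq V$, define
$$
(R*S)(u,v)=R(u,v)\ \vee\ \bigvee_{w\in S}\bigl(R(u,w)\wedge R(w,v)\bigr).
$$
With balanced OR trees, this operation adds at most $2+\log(|S|+1)$ to the depth, and at most $2n^3$ gates in total.

All our matrices are obtained from $X$ by this operation and by entrywise OR. So an entry $(u,v)$ can output 1 only if $v$ is reachable from $u$. It remains to make sure that short paths are detected.

Say that $R$ *accepts* a path $P$ from $u$ to $v$ if $R(u,v)$ outputs 1 on every graph containing $P$. Clearly $R*S$ accepts $P$ if $R$ does, or if some $w\in S$ cuts $P$ into two paths that $R$ accepts.

### The construction

Let $k=\lceil\log l\rceil+1$. For $0\le i<k$, let $S_i$ be the set of vertices obtained in $\lceil k^2n/2^i\rceil$ uniform random draws from $V$, with all draws independent. Define
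$$
R_0=X,\qquad R_{i+1}=R_i*S_i .
$$
To measure progress, put $L_i=2^i\left(1-\frac{i}{2k}\right)$ for $0\le i\le k$. Then
$$
L_0=1,\qquad L_k=2^{k-1}\ge l,\qquad 2L_i-L_{i+1}=2^i/k .
$$

**Claim.** *If a path $P$ has fewer than $L_i$ interior vertices, then $R_i$ fails to accept $P$ with probability at most $(2^i-1)e^{-k}$.*

*Proof.* For $i=0$, the path is a single edge, which $X$ accepts.

Assume the claim for $i$, and let $P$ have $h<L_{i+1}$ interior vertices. If $h<L_i$, the induction hypothesis suffices. Otherwise, let $M$ be the set of interior vertices that are among both the first $\lceil L_i\rceil$ and the last $\lceil L_i\rceil$ interior vertices. Each $w\in M$ cuts $P$ into two paths with fewer than $L_i$ interior vertices each. Moreover,
$$
|M|\ge 2L_i-h>2^i/k,
$$
so
$$
\Pr[S_i\cap M=\varnothing]\le\left(1-\frac{|M|}{n}\right)^{k^2n/2^i}\le e^{-k}.
$$

Condition on any value of $S_i$ that meets $M$, and cut $P$ at the first vertex of $S_i\cap M$. Since $R_i$ is independent of $S_i$, it fails on each of the two parts with probability at most $(2^i-1)e^{-k}$. Hence $R_{i+1}$ fails on $P$ with probability at most
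$$
e^{-k}+2(2^i-1)e^{-k}=(2^{i+1}-1)e^{-k}. \qquad\square
$$

### Fixing the random choices

By the claim, $R_k$ fails on a given path of length at most $l$ with probability at most $(2/e)^k\le 2/e$. Let $R$ be the entrywise OR of $3n^2$ independent copies of $R_k$. Then $R$ fails on that path with probability at most $(2/e)^{3n^2}<2^{-n^2}$.

There are at most $2^{n^2}$ paths, since a path is determined by its set of edges. By the union bound, some outcome of $R$ accepts every path of length at most $l$. For that outcome, $R(1,n)$ solves $\mathrm{Reach}^{\mathrm p}_{n,l}$.

### Size and depth

There are $O(n^2\cdot kn^3)=O(n^5\log n)$ gates.

For $i<k$ we have $2^i\le 2n$, and therefore
$$
|S_i|+1\le k^2n/2^i+2\le 5k^2n/2^i .
$$
So the depth is at most
$$
\lceil\log(3n^2)\rceil+\sum_{i=0}^{k-1}\bigl(\log n-i+2\log k+5\bigr)
= k\log n-\frac{k^2}{2}+O(\log n+k\log k).
$$
Since $k=\log l+O(1)$, this is $\Phi(n,l)+O(\log n\log\log n)$. Theorem 1 is proved. $\blacksquare$

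## 3. An explicit construction: proof of Theorem 2

We replace the random sets by arithmetic progressions and try all of them. An OR over all progressions costs depth $O(\log n)$, so we take one only about every $\sqrt{\log n}$ squarings.

As in [7], we cut a path into blocks and look for a set that meets every block. The difference is that a set here only has to meet $n^{o(1)}$ blocks. Pairwise independence, in the form of Chor and Goldreich's two-point sampling [3], is enough for that. Pairwise independent sets are also used to hit paths in the space-bounded algorithms of [2].

### The sets

Let $p$ be a prime with $n\le p\le 2n$, which exists by Bertrand's postulate. The vertices are distinct modulo $p$. Put
$$
r=\lceil\sqrt{\log n}\,\rceil,\qquad s=\lceil(\log l)/r\rceil,\qquad Q=2^{r+1},
$$
$$
b_j=2^{jr},\qquad t_j=\min\{p,\lceil Qp/b_j\rceil\}.
$$
For $a,c\in\mathbb Z_p$, let
$$
S^j_{a,c}=\{v\in V:\ v\equiv az+c \pmod p\ \text{ for some integer } 0\le z<t_j\}.
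$$

**Lemma.** *Given fewer than $Q$ sets of $b_j$ vertices each, some $S^j_{a,c}$ meets all of them.*

*Proof.* If $t_j=p$, then $S^j_{1,0}=V$. Otherwise, choose $a$ and $c$ uniformly and independently. The residues $az+c$, for $0\le z<t_j$, are uniform and pairwise independent.

For one of the given sets $B$, let $Y$ count the values of $z$ for which $az+c$ is congruent to a vertex of $B$. Then $Y$ has mean $\mu=t_jb_j/p\ge Q$ and variance at most $\mu$. By Chebyshev's inequality, $\Pr[Y=0]\le1/\mu\le1/Q$. A union bound over the given sets finishes the proof. $\square$

### The circuit

Let $T_0=X$. For $0\le j<s$, obtain $T_{j+1}$ as follows. For each pair $(a,c)$, start from $T_j$ and apply the operation $R\mapsto R*S^j_{a,c}$ a total of $r+1$ times. Let $T_{j+1}$ be the entrywise OR of the $p^2$ resulting matrices.

The output is $T_s(1,n)$. The circuit has $O(sp^2rn^3)$ gates and can be written down in polynomial time. As in Section 2, it outputs 0 if $n$ is not reachable from $1$.

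### Correctness

We show by induction that $T_j$ accepts every path of length less than $2b_j$. This suffices, because $b_s\ge l$. For $j=0$, such a path is a single edge.

Let $P$ have length less than $2b_{j+1}=Qb_j$. Split its interior vertices into consecutive blocks of $b_j$ vertices, followed by a remainder of fewer than $b_j$ vertices. There are fewer than $Q$ blocks, so by the lemma some $S=S^j_{a,c}$ meets all of them.

Cut $P$ at one vertex of $S$ in each block. This gives at most $Q=2^{r+1}$ pieces. Each piece has at most $2b_j-2$ interior vertices, so $T_j$ accepts it. After $g$ applications of $R\mapsto R*S$, every concatenation of at most $2^g$ consecutive pieces is accepted. Taking $g=r+1$ shows that $T_{j+1}$ accepts $P$.

### Depth

For $j<s$ we have $b_j<l\le p$, and therefore
$$
t_j+1\le 2Qp/b_j\le 2^{r+3}n/2^{jr}.
$$
Since $r^2=O(\log n)$, passing from $T_j$ to $T_{j+1}$ adds depth at most
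$$
(r+1)(\log n-jr+r+5)+\lceil2\log p\rceil=r(\log n-jr)+O(\log n).
$$
Summing over $0\le j<s$ gives
$$
sr\log n-\tfrac12(sr)^2+O(s\log n).
$$
Finally, $sr=\log l+O(r)$ and $s\le r$, so this is $\Phi(n,l)+O(\log^{3/2}n)$. $\blacksquare$
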